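\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\crk}{\mathrm{crk}}
\newcommand{\srk}{\mathrm{srk}}
\newcommand{\brk}{\mathrm{brk}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Cactus rank of sums of coprime monomials]{Apolar schemes and the cactus rank of sums of pairwise coprime monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlini, Catalisano and Geramita found the least degree of a reduced scheme apolar to a sum $F$ of pairwise coprime monomials. We extend their theorem to all zero-dimensional schemes. In particular, the cactus rank and the smoothable rank of $F$ are the sums of those of its monomials, whatever the exponents. In degree at least three, every apolar scheme of least degree is a union of schemes apolar to the single monomials. As applications, we prove the same for sums of complete intersection forms, and we compute the border rank of $F$ when each monomial has at most three variables or all the exponents are equal.
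\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. The {\it Waring rank} $\rk(F)$ of a form $F$ of degree $d$ is the smallest number of $d$-th powers of linear forms that add up to $F$. Equivalently, it is the least degree of a reduced zero-dimensional scheme apolar to $F$. If we allow all zero-dimensional schemes we get the {\it cactus rank} $\crk(F)$, and if we allow the smoothable ones we get the {\it smoothable rank} $\srk(F)$. The {\it border rank} $\brk(F)$ is the least $s$ such that $F$ is a limit of forms of Waring rank at most $s$.

The Waring rank of a generic form is given by the Alexander--Hirschowitz theorem \cite{AH95}, but these invariants are known for few explicit forms. One basic family consists of the sums of pairwise coprime monomials of degree $d\ge2$,
\begin{equation}\label{F}
F=M_1+\dots+M_r,\qquad M_i=x_{i,1}^{a_{i,1}}\cdots x_{i,n_i}^{a_{i,n_i}},\qquad 1\le a_{i,1}\le\dots\le a_{i,n_i}.
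\end{equation}
Carlini, Catalisano and Geramita \cite[Theorem 3.2]{CCG12} proved that
\begin{equation}\label{CCG}
\rk(F)=\sum_{i=1}^r\rk(M_i)=\sum_{i=1}^r\ \prod_{j=2}^{n_i}(a_{i,j}+1).
\end{equation}
This is a case of Strassen's additivity conjecture for the Waring rank, and other summands were treated later in \cite{CCC15,CCCGW18,T15}.

Much less is known about non-reduced schemes. Ranestad and Schreyer \cite{RS11} computed the cactus and smoothable ranks of a single monomial. Additivity of the cactus rank was obtained by Woo \cite{W14} when the cactus rank of each summand is computed by a general linear form, and by Teitler \cite{T15} when it is the rank of a catalecticant matrix. Neither criterion applies to $x_1x_2x_3$. Teitler points out that the cactus and border ranks of \eqref{F} are unknown in general. He finds them when every $M_i$ is {\it concentrated}, that is, has an exponent which is at least the sum of the others.

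Here we solve the problem for the cactus rank with no condition on the exponents:
\begin{equation}\label{cactus}
\crk(F)=\srk(F)=\sum_{i=1}^r\crk(M_i)=\sum_{i=1}^r\ \prod_{j=1}^{n_i-1}(a_{i,j}+1).
\end{equation}
In fact \eqref{CCG} and \eqref{cactus} are the two ends of one statement. For every $\mu$, Theorem \ref{main} gives the least degree of an apolar scheme on which the variables, where they are nilpotent, have vanishing $\mu$-th powers. The case $\mu=1$ contains \eqref{CCG}, and the case $\mu=\infty$ is \eqref{cactus}. We also show that the Ranestad--Schreyer lower bound is additive for arbitrary forms in disjoint sets of variables, and that for $d\ge3$ every scheme attaining it splits according to the summands, see Theorem \ref{split}. For monomials this answers the cactus versions of both questions of \cite{T15}.

Ranestad and Schreyer cut an apolar scheme with a form of $M^\perp$ whose degree is one more than the largest exponent of $M$. For a sum these degrees differ from one monomial to another, and a single form gives a weak bound. Our approach is to replace each of these forms by a matrix of {\it linear} forms which is a root of it, a device from the theory of generalized Clifford algebras and Ulrich modules \cite{BH89}. Such matrices can be added, and we cut the scheme with their sum. To treat finite $\mu$ we also separate the components lying on a coordinate subspace, an idea of \cite{CCG12}.

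We give two applications. The first is to sums of complete intersection forms. The second, Theorem \ref{border}, shows that \eqref{cactus} is also the border rank of $F$ in two cases: when each monomial has at most three variables, and when all the monomials have $n$ variables and their $n-2$ smallest exponents have one common value. We do not know the border rank of \eqref{F} in general.

\section{Basic facts}

Let $S$ be the polynomial ring in the variables $x_{i,j}$, for $1\le i\le r$ and $1\le j\le n_i$. Let $T$ be the polynomial ring in the operators $X_{i,j}=\partial/\partial x_{i,j}$, and let $T_+$ be its irrelevant ideal. The variables with first index $i$ form the $i$-th {\it block}. We set $T^{(i)}=k[X_{i,1},\dots,X_{i,n_i}]$, and we let $\PP^{(i)}\subseteq\PP(S_1)$ be the linear space where the variables of all the other blocks vanish.

For $0\ne G\in S_d$ we put $G^\perp=\{f\in T: f\circ G=0\}$. The algebra $A=T/G^\perp$ is Gorenstein: $\dim A_d=1$ and the pairings $A_j\times A_{d-j}\to A_d$ are perfect. A form $G$ in the $i$-th block is {\it concise} if $G^\perp\cap T^{(i)}$ contains no nonzero linear form. A zero-dimensional scheme $\X\subset\PP(S_1)$ is {\it apolar} to $G$ if its saturated ideal $I_\X$ lies in $G^\perp$. By the Apolarity Lemma \cite{IK99}, $\rk(G)$ is the least degree of a reduced apolar scheme.

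Let $\Gamma$ be a $b\times b$ matrix with entries in $T_1$, and let $Q$ be a graded $T$-module of finite length. Then $\Gamma$ acts on $Q^b$, and we set
\[
\rho(\Gamma,Q)=\frac1b\dim\Gamma Q^b,\qquad
\kappa(\Gamma,Q)=\frac1b\dim Q^b/\Gamma Q^b=\dim Q-\rho(\Gamma,Q).
\]
These numbers do not change if $\Gamma$ is replaced by a block diagonal sum of copies of itself. We use this to bring finitely many matrices to a common size before adding them, and we view a linear form as a $1\times1$ matrix. For a submodule $Q'\subseteq Q$, linear algebra gives
\begin{equation}\label{ranks}
\rho(\Gamma+\Gamma',Q)\le\rho(\Gamma,Q)+\rho(\Gamma',Q),\qquad
\rho(\Gamma,Q')+\rho(\Gamma,Q/Q')\le\rho(\Gamma,Q).
\end{equation}

\begin{lem}\label{count}
Let $\X$ be a zero-dimensional scheme, let $E$ be a homogeneous ideal of $T/I_\X$, and let $Q$ be a graded quotient module of $E$ of finite length. If $\Gamma$ is invertible at every point of $\X$, then
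\[
\deg\X\ \ge\ \frac1b\dim E^b/\Gamma E^b\ \ge\ \kappa(\Gamma,Q).
\]
\end{lem}

\begin{proof}
The form $\det\Gamma$ is not a zero divisor in $T/I_\X$, so $\Gamma$ is injective on $E^b$. Hence the part of $E^b/\Gamma E^b$ of degree at most $t$ has dimension $b\dim E_t\le b\deg\X$, for every $t$. Moreover, $E^b/\Gamma E^b$ maps onto $Q^b/\Gamma Q^b$.
\end{proof}

The next lemma is classical, see \cite{BH89}. We include its proof.

\begin{lem}\label{root}
If $g\in T^{(i)}$ is a form of degree $e\ge1$, there is a square matrix $\Gamma$ of linear forms of $T^{(i)}$ such that $\Gamma^e=g\cdot\mathrm{Id}$.
\end{lem}

\begin{proof}
Write $g=\lambda_1^e+\dots+\lambda_s^e$ with $\lambda_j$ linear. Let $\zeta$ be a primitive $e$-th root of unity, let $D=\mathrm{diag}(1,\zeta,\dots,\zeta^{e-1})$, and let $P$ be the cyclic shift with $DP=\zeta PD$. On $(k^e)^{\otimes s}$ put $C_j=D^{\otimes(j-1)}\otimes P\otimes\mathrm{Id}^{\otimes(s-j)}$. Then $C_j^e=\mathrm{Id}$, and $C_lC_j=\zeta C_jC_l$ for $j<l$. By the $q$-binomial theorem, $WU=\zeta UW$ implies $(U+W)^e=U^e+W^e$. Induction on $s$ shows that $\Gamma=\sum\lambda_jC_j$ has the required property.
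\end{proof}

\begin{rem}\label{generic}
Let $\Gamma_1,\dots,\Gamma_r$ have the same size, and suppose that at each point of $\X$ at least one of them is invertible. Then $\sum\alpha_i\Gamma_i$ is invertible at every point of $\X$ for general $\alpha_i\in k$. Indeed, at each point its determinant is a nonzero polynomial in the $\alpha_i$.
\end{rem}

\section{Main result}

Let $\mu$ be a positive integer. We say that a zero-dimensional scheme $\X$ has {\it order at most $\mu$} if, for each variable $X=X_{i,j}$, the form $X^\mu$ vanishes on every connected component of $\X$ supported on $\{X=0\}$. Reduced schemes have order at most $1$. More generally, $\X$ has order at most $\mu$ if $\mathfrak m^\mu=0$ in each of its local rings. We allow $\mu=\infty$, which imposes no condition.

Let $M=x_1^{a_1}\cdots x_n^{a_n}$ with $1\le a_1\le\dots\le a_n$. Let $h$ be the first index with $a_h\ge\mu$, and let $h=n$ if there is no such index. We call $x_h$ the {\it distinguished variable} of $M$, and we set
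\[
c_\mu(M)=\prod_{j\ne h}(a_j+1).
\]
We begin with the upper bound for one monomial. The cases $\mu=1$ and $\mu=\infty$ are the schemes used in \cite{CCG12} and \cite{RS11}.

\begin{prop}\label{upper}
The monomial $M$ has an apolar complete intersection scheme of order at most $\mu$ and of degree $c_\mu(M)$. It is reduced if $\mu=1$.
\end{prop}

\begin{proof}
We have $M^\perp=(X_1^{a_1+1},\dots,X_n^{a_n+1})$. This ideal contains the regular sequence
\[
X_j^{a_j+1}\quad(j<h),\qquad X_j^{a_j+1}-X_h^{a_j+1}\quad(j>h),
\]
which defines a scheme of degree $c_\mu(M)$. For $j\ge h$ the variable $X_j$ vanishes at no point of this scheme. For $j<h$ we have $a_j+1\le\mu$. So the order is at most $\mu$. If $\mu=1$, then $h=1$ and the scheme is reduced.
\end{proof}

For the lower bound we use the following module. Let $F=F_1+\dots+F_r$, where $F_i$ is a concise form of degree $d\ge2$ in the $i$-th block. Put
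\[
A_i=T/F_i^\perp,\qquad N_i=(A_i)_{\ge1}/(A_i)_d,\qquad N=N_1\oplus\dots\oplus N_r.
\]
Thus $N_i$ lives in degrees $1,\dots,d-1$, and the variables of the other blocks act on it as zero. The natural map of $T$-modules
\[
\pi:T_+\longrightarrow N
\]
is onto. Its kernel contains $F^\perp$. Indeed, if $f\in F^\perp$ has degree less than $d$, then the $f\circ F_i$ are forms of positive degree in disjoint variables with sum zero, so each of them is zero.

\begin{lem}\label{block}
Let $0\neq g\in F_i^\perp\cap T^{(i)}$ have degree $e$, and let $\Gamma$ be a $b\times b$ matrix given by Lemma \ref{root}. Then
\[
\kappa(\Gamma,N_i)\ge\frac1e\dim A_i.
\]
If equality holds and $d\ge3$, then the kernel of $\Gamma$ on $(N_i)_1^b$ is zero for $e\ge3$, and has dimension $b$ for $e=2$.
\end{lem}

\begin{proof}
Write $A=A_i$. Since $\det\Gamma\ne0$ and $F_i$ is concise, both $\Gamma$ and its transpose are injective as maps $A_0^b\to A_1^b$. By duality, $\Gamma:A_{d-1}^b\to A_d^b$ is onto. So in passing from $A$ to $N_i$ both the dimension and $\rho$ drop by $2$, and $\kappa(\Gamma,N_i)=\kappa(\Gamma,A)$.

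On $A^b$ we have $\Gamma^e=0$, and $b\,\kappa(\Gamma,A)$ is the number of Jordan blocks of $\Gamma$. This gives the inequality. If equality holds, all the blocks have size $e$, so $\ker\Gamma=\Gamma^{e-1}A^b$. In degree one this is zero for $e\ge3$ and is $\Gamma A_0^b$ for $e=2$. Finally, $N_i$ and $A$ agree in degrees $1$ and $2$ when $d\ge3$.
\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Let $F=M_1+\dots+M_r$ be a sum of pairwise coprime monomials of degree $d\ge2$, and let $1\le\mu\le\infty$. The least degree of a zero-dimensional scheme which is apolar to $F$ and has order at most $\mu$ is
\[
c_\mu(M_1)+\dots+c_\mu(M_r).
\]
It is attained by a smoothable scheme, which can be taken reduced if $\mu=1$. In particular, \eqref{CCG} and \eqref{cactus} hold.
\end{thm}

\begin{proof}
Place the scheme of Proposition \ref{upper} for $M_i$ in $\PP^{(i)}$. The union of these schemes is apolar to $F$, has order at most $\mu$, and has the stated degree. It is smoothable, because complete intersections are. So it remains to bound the degree of an arbitrary apolar scheme $\X$ of order at most $\mu$.

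Let $Y_i\in T_1$ be the derivative with respect to the distinguished variable of $M_i$, and let $e_i-1$ be the exponent of that variable. Then
\[
c_\mu(M_i)=\frac1{e_i}\dim A_i.
\]
We say that $i$ is {\it of the first kind} if $e_i-1\ge\mu$, and {\it of the second kind} otherwise. In the second case $e_i-1$ is the largest exponent of $M_i$.

Let $\X''$ be the union of the connected components of $\X$ supported at points where all the $Y_i$ of the first kind vanish. Let $\X'$ be the union of the other components. Either scheme may be empty. Put
\[
\mathfrak a=I_{\X''}\cap T_+,\qquad Q=\pi(\mathfrak a)\subseteq N.
\]
Then $Q$ is a quotient of $\mathfrak a/I_\X$, which is an ideal of $T/I_{\X'}$. Also, $N/Q$ is a quotient of $T_+/\mathfrak a$, which is an ideal of $T/I_{\X''}$. Since $\X$ has order at most $\mu$,
\begin{equation}\label{inA}
Y_i^{e_i-1}\in\mathfrak a\qquad\text{for $i$ of the first kind.}
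\end{equation}

We now choose two matrices $\Gamma_i'$ and $\Gamma_i''$ for each $i$.
\begin{itemize}
\item If $i$ is of the first kind, let $\Gamma_i'=Y_i$, and let $\Gamma_i''=\ell_i$ be a general linear form of $T^{(i)}$.
\item If $i$ is of the second kind, let $g_i$ be a general linear combination of $X_{i,1}^{e_i},\dots,X_{i,n_i}^{e_i}$. Then $g_i\in M_i^\perp$. Let $\Gamma_i'=\Gamma_i''$ be an $e_i$-th root of $g_i$, as in Lemma \ref{root}.
\end{itemize}
The matrix $\Gamma_i''$ is invertible at each point of $\X$ having a nonzero coordinate in the $i$-th block. At each point of $\X'$ some $Y_i$ of the first kind is nonzero. So, by Remark \ref{generic}, general combinations $\sum\alpha_i\Gamma_i'$ and $\sum\alpha_i\Gamma_i''$ are invertible on $\X'$ and on $\X''$ respectively. We apply Lemma \ref{count} to both schemes and use the first inequality in \eqref{ranks}. This gives
\begin{equation}\label{sum}
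\deg\X\ge\sum_{i=1}^r w_i,\qquad\text{where}\quad w_i=\dim N_i-\rho(\Gamma_i',Q)-\rho(\Gamma_i'',N/Q).
\end{equation}

\smallskip
{\it Claim:} $w_i\ge c_\mu(M_i)$ for every $i$.
\smallskip

Suppose that $i$ is of the second kind. The matrix $\Gamma_i'=\Gamma_i''$ acts as zero on the summands of $N$ other than $N_i$. By the second inequality in \eqref{ranks} and Lemma \ref{block},
\[
w_i\ge\dim N_i-\rho(\Gamma_i',N)=\kappa(\Gamma_i',N_i)\ge c_\mu(M_i).
\]

Suppose that $i$ is of the first kind. Let $P$ be the projection of $Q$ to $N_i$, and let
\[
W=\{v\in N_i:\ell_iv\in Q\}.
\]
Both $Y_i$ and $\ell_i$ kill the other summands of $N$. Hence $P\subseteq W$, and
\[
\rho(Y_i,Q)=\dim Y_iP\le\dim Y_iW,\qquad \rho(\ell_i,N/Q)=\dim N_i-\dim W.
\]
It follows that
\[
w_i\ge\dim W-\dim Y_iW=\dim W_0,\qquad\text{where}\quad W_0=\{v\in W:Y_iv=0\}.
\]
The ideal $Y_i^{e_i-1}A_i$ is killed by $Y_i$, has dimension $c_\mu(M_i)$, lies in positive degrees and contains $(A_i)_d$. So its image in $N_i$ has dimension $c_\mu(M_i)-1$, and by \eqref{inA} this image lies in $W_0$. The space $W_0$ also contains $(N_i)_{d-1}$, which is killed by all linear forms. In particular, it contains the class of the monomial
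\[
X_{i,1}^{a_{i,1}}\cdots X_{i,n_i}^{a_{i,n_i}}/Y_i,
\]
which is nonzero in $N_i$ and is not divisible by $Y_i^{e_i-1}$. Therefore $\dim W_0\ge c_\mu(M_i)$. This proves the claim, and the theorem follows from \eqref{sum}.
\end{proof}

\begin{rem}
If all the exponents in $F$ are at least $\mu$, then $c_\mu(M_i)=\rk(M_i)$. So in this case no apolar scheme of order at most $\mu$ has degree less than $\rk(F)$.

For an example of \eqref{cactus}, take $F=x_1x_2x_3^2x_4^2+y_1y_2\cdots y_6$. Then $\rk(F)=18+32=50$ and $\crk(F)=12+32=44$. The catalecticant matrices give only $\crk(F)\ge30$, and the argument of \cite{RS11} with a general cubic of $F^\perp$ gives $\crk(F)\ge33$.
\end{rem}

We next describe the schemes of least degree. The argument works for arbitrary summands. For $r=1$ the inequality below is the bound of Ranestad and Schreyer.

\begin{thm}\label{split}
Let $F=F_1+\dots+F_r$, where $F_i$ is a concise form of degree $d\ge2$ in the $i$-th block. Suppose that the forms of degree $e_i$ in $F_i^\perp\cap T^{(i)}$ have no common zero in $\PP^{(i)}$. Then every zero-dimensional scheme $\X$ apolar to $F$ satisfies
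\[
\deg\X\ge\sum_{i=1}^r\frac1{e_i}\dim T/F_i^\perp.
\]
If equality holds and $d\ge3$, then $\X=\X_1\sqcup\dots\sqcup\X_r$, where $\X_i$ is a subscheme of $\PP^{(i)}$ apolar to $F_i$.
\end{thm}

\begin{proof}
Note that $e_i\ge2$, since $F_i$ is concise. Let $g_i$ be a general form of degree $e_i$ in $F_i^\perp\cap T^{(i)}$. It is nonzero at each point of $\X$ having a nonzero coordinate in the $i$-th block. Let $\Gamma_i$ be an $e_i$-th root of $g_i$, all of the same size $b$, and let $\Gamma=\sum\alpha_i\Gamma_i$ with general $\alpha_i$. Put $C=T/I_\X$. By Remark \ref{generic} and Lemmas \ref{count} and \ref{block},
\begin{equation}\label{chain}
\deg\X\ge\frac1b\dim C_+^b/\Gamma C_+^b\ge\kappa(\Gamma,N)=\sum_i\kappa(\Gamma_i,N_i)\ge\sum_i\frac1{e_i}\dim A_i.
\end{equation}
This is the first statement. From now on we assume that $d\ge3$ and that equality holds throughout \eqref{chain}.

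We first show that $\X$ has a point $p_i$ in each $\PP^{(i)}$. If it has none, then $\sum_{j\ne i}\alpha_j\Gamma_j$ is still invertible on $\X$. With this matrix, the term $\kappa(\Gamma_i,N_i)$ in \eqref{chain} is replaced by $\dim N_i$. A nonzero linear form of $T^{(i)}$ does not kill $(A_i)_1$, so $\Gamma_i$ gives a nonzero map $(N_i)_1^b\to(N_i)_2^b$. Hence $\dim N_i>\kappa(\Gamma_i,N_i)$, and the new lower bound exceeds $\deg\X$. This is a contradiction.

Let $K$ be the kernel of $C_+\to N$, and let $J=\{i:e_i=2\}$. By the equality in \eqref{chain}, the surjection $C_+^b/\Gamma C_+^b\to N^b/\Gamma N^b$ is an isomorphism. So $K^b\subseteq\Gamma C_+^b$. By conciseness $C_1=N_1$. Hence each element of $K_2^b$ has the form $\Gamma v$, where $v\in N_1^b$ is killed by $\Gamma$ in $N^b$. By Lemma \ref{block}, these vectors $v$ form a space of dimension $b|J|$. Thus
\[
\dim K_2\le|J|.
\]
The quadrics $g_i$ with $i\in J$ lie in $K_2$, and $g_i(p_j)\ne0$ exactly when $i=j$. So they are a basis of $K_2$, and an element of $K_2$ which vanishes at all the $p_j$ is zero.

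A product of two variables from different blocks lies in $K_2$ and vanishes at all the $p_j$. So it belongs to $I_\X$. These products generate the ideal of $\PP^{(1)}\sqcup\dots\sqcup\PP^{(r)}$. Therefore $\X=\bigsqcup\X_i$, with $\X_i$ a subscheme of $\PP^{(i)}$. A form of positive degree in $T^{(i)}$ which vanishes on $\X_i$ vanishes on $\X$. So it kills $F$, and hence $F_i$. Thus $\X_i$ is apolar to $F_i$.
\end{proof}

Taking $e_i=a_{i,n_i}+1$ and using \eqref{cactus}, we obtain the following.

\begin{cor}
Let $F=M_1+\dots+M_r$ be a sum of pairwise coprime monomials of degree $d\ge3$. The schemes of degree $\crk(F)$ apolar to $F$ are exactly the unions $\X_1\sqcup\dots\sqcup\X_r$, where $\X_i\subseteq\PP^{(i)}$ is apolar to $M_i$ and has degree $\crk(M_i)$.\qed
\end{cor}

The hypothesis $d\ge3$ is needed, since $2(x^2+y^2)=(x+y)^2+(x-y)^2$.

\section{Applications}

\subsection{On sums of complete intersection forms}

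A concise form is a {\it complete intersection form} if its apolar ideal, taken in its own variables, is generated by a regular sequence. Monomials and binary forms are examples, and so are products of complete intersection forms in disjoint variables.

\begin{prop}
Let $F=F_1+\dots+F_r$ be a sum of complete intersection forms of degree $d\ge2$ in disjoint sets of variables. If the apolar ideal of $F_i$ has minimal generators of degrees $d_{i,1}\le\dots\le d_{i,n_i}$, then
\[
\crk(F)=\srk(F)=\sum_{i=1}^r d_{i,1}\cdots d_{i,n_i-1}.
\]
If $d\ge3$, every apolar scheme of this degree is a disjoint union of schemes $\X_i\subseteq\PP^{(i)}$ apolar to the $F_i$.
\end{prop}

\begin{proof}
The first $n_i-1$ generators define a smoothable scheme of degree $d_{i,1}\cdots d_{i,n_i-1}$ apolar to $F_i$. This gives the upper bound. Since $\dim T/F_i^\perp=d_{i,1}\cdots d_{i,n_i}$, the rest is Theorem \ref{split} with $e_i=d_{i,n_i}$.
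\end{proof}

\subsection{On the border rank}

Landsberg and Teitler \cite{LT10} showed that $\brk(M_i)\le c_\infty(M_i)$. Hence $\brk(F)\le\crk(F)$ for the forms \eqref{F}. For a single monomial, equality was announced by Oeding \cite{O16}, using Young flattenings, and it was proved for three variables in \cite{BB21}. We do not use these two results.

\begin{thm}\label{border}
Let $F$ be as in \eqref{F}. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $n_i\le3$ for every $i$;
\item[(b)] there are integers $n\ge3$ and $a$ such that $n_i=n$ and $a_{i,1}=\dots=a_{i,n-2}=a$ for every $i$.
\end{itemize}
Then
\[
\brk(F)=\crk(F)=\sum_{i=1}^r\ \prod_{j=1}^{n_i-1}(a_{i,j}+1).
\]
In particular, $\sum_{i=1}^r x_{i,1}\cdots x_{i,d}$ has border rank $r\,2^{d-1}$.
\end{thm}

We use the vector bundle method of Landsberg and Ottaviani \cite{LO13}, with the bundles that Eisenbud and Schreyer \cite{ES09} obtain from products of projective lines. The point is to find one bundle which works for all the summands at once.

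\begin{proof}
Only the lower bound needs a proof. In case (a) we put $n=3$ and add variables with exponent zero, so that in both cases every block has $n$ variables. Set $m=n-1$.

Let $U=k^2$, let $\Pi=(\PP^1)^m$, and let $q:\Pi\to\PP^m$ be the quotient by the symmetric group. The coordinate ring $R$ of $\PP^m$ has $R_1=S^mU$, and $R_t$ is the space of symmetric sections of $\cO(t,\dots,t)$. Fix a general basis $X_1,\dots,X_n$ of $R_1$. Let $\Delta$ be the Vandermonde section of $\cO(m-1,\dots,m-1)$. For a section $f$ of $\cO(t+m-1,\dots,t+m-1)$, put
\[
\tr(f)=\sum_{\sigma\in\mathfrak S_m}\sigma(f/\Delta)\in R_t.
\]

We shall choose integers $2\le z_1<\dots<z_m\le d+n-2$ below. Given these, put
\[
L=\cO(z_1-1,\dots,z_m-1),\qquad L'=\cO(d+n-z_1-1,\dots,d+n-z_m-1).
\]
We write $L(t)=L\otimes\cO(t,\dots,t)$. By the K\"unneth formula,
\begin{equation}\label{van}
H^j(\Pi,L(-t))=0\qquad\text{for $1\le j\le m$ and $t\le z_j$.}
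\end{equation}
The same holds for $L'$, with $z_j$ replaced by $z_j'=d+n-z_{n-j}$. Since $z_j,z_j'\ge j+1$, the sheaves $q_*L(-1)$ and $q_*L'(-1)$ are $0$-regular. Hence the multiplication maps
\begin{equation}\label{mult}
R_1\otimes H^0(L(-1))\to H^0(L),\qquad R_1\otimes H^0(L'(-1))\to H^0(L')
\end{equation}
are onto.

\smallskip
{\it Step 1: a lower bound for the border rank.}
Let $\iota:R\to T$ send $X_j$ to $\sum_iX_{i,j}$. For $G\in S_d$, define a pairing $B_G$ between $T_1\otimes H^0(L(-1))$ and $T_1\otimes H^0(L'(-1))$ by
\[
B_G(X\otimes u,\,X'\otimes v)=\bigl(X\,X'\,\iota(\tr(uv))\bigr)\circ G.
\]
Here $\tr(uv)$ has degree $d-2$, so the value is a scalar. At a point outside the branch locus of $q$, the value of $\tr(uv)$ is a sum of $m!$ bilinear forms of rank at most one in $(u,v)$. Thus $B_{\lambda^d}$ has rank at most $m!$ for a general $\lambda\in S_1$, and therefore for every $\lambda$. As $B_G$ is linear in $G$, we get
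\[
\mathrm{rank}\,B_F\le m!\cdot\brk(F).
\]

If $X$ and $X'$ belong to different blocks, then $XX'\circ F=0$. So $B_F$ is block diagonal. Let $R$ act on $M_i$ through $X_j\mapsto X_{i,j}$. By \eqref{mult}, the $i$-th diagonal block has the same rank as the pairing
\[
\beta_i:H^0(L)\times H^0(L')\to k,\qquad\beta_i(u,v)=\tr(uv)\circ M_i.
\]
It is now enough to choose the $z_j$, independently of $i$, so that each $\beta_i$ has rank $m!\,c_\infty(M_i)$.

\smallskip
{\it Step 2: the rank of $\beta_i$.}
Fix $i$ and write $d_j=a_{i,j}+1$. Then $d_1\le\dots\le d_n$ and $\sum d_j=d+n$. Let $Z\subset\PP^m$ be defined by $X_1^{d_1},\dots,X_m^{d_m}$. It has degree $c_\infty(M_i)$. Put $X_n=1$ on $Z$. For $f\in R_d$, the number $f\circ M_i$ is a fixed nonzero multiple of the coefficient of $X_1^{d_1-1}\cdots X_m^{d_m-1}$ in $f|_Z$. Taking this coefficient of a product is a perfect pairing on $\cO_Z$.

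Since the $X_j$ are general, $\widetilde Z=q^{-1}(Z)$ is a disjoint union of $m!$ copies of $Z$, and $\Delta$ is a unit on it. So $\beta_i$ is induced by a perfect pairing between $H^0(L|_{\widetilde Z})$ and $H^0(L'|_{\widetilde Z})$. Therefore $\beta_i$ has rank $m!\deg Z$ provided that
\begin{equation}\label{goal}
H^1(\mathcal I_{\widetilde Z}\otimes L)=H^1(\mathcal I_{\widetilde Z}\otimes L')=0.
\end{equation}
We check this with the Koszul resolution of $\mathcal I_{\widetilde Z}$.

\smallskip
{\it Step 3: case} (b).
The number $D=d_{n-1}+d_n$ does not depend on $i$. Take
\[
z_j=(j-1)(a+1)+\lfloor D/2\rfloor,\qquad\text{so that}\qquad z_j'=(j-1)(a+1)+\lceil D/2\rceil.
\]
Since $2\le d_{n-1}\le\lfloor D/2\rfloor$, these integers are admissible, and the sum of any $j$ of $d_1,\dots,d_m$ is at most $z_j\le z_j'$. By \eqref{van}, the $j$-th term of the Koszul complex, tensored with $L$ or with $L'$, has no $H^j$ for $j\ge1$. This gives \eqref{goal}.

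\smallskip
{\it Step 4: case} (a).
Now $m=2$. Take $z_1=\lceil(d+3)/3\rceil$ and $z_2=d+3-z_1$. For $d\ge2$ we have $2\le z_1<z_2\le d+1$. Exchanging the two factors of $\Pi$ preserves $\widetilde Z$ and exchanges $L$ with $L'$, so it suffices to treat $L$.

We have $d_1\le z_1\le d_3$, and hence $d_1+d_2\le z_2$. By \eqref{van}, $H^1(L(-d_1))=0$ and $H^2(L(-d_1-d_2))=0$. The exact sequence
\[
0\to L(-d_1-d_2)\to L(-d_1)\oplus L(-d_2)\to\mathcal I_{\widetilde Z}\otimes L\to0
\]
then shows that $H^1(\mathcal I_{\widetilde Z}\otimes L)$ is the cokernel of
\begin{equation}\label{lef}
X_1^{d_1}:H^1(L(-d_1-d_2))\longrightarrow H^1(L(-d_2)).
\end{equation}
By the K\"unneth formula and Serre duality on $\PP^1$,
\[
H^1(L(-t))=S^{t-z_1-1}U^*\otimes S^{z_2-t-1}U,\qquad
\bigoplus_tH^1(L(-t))=S^{z_2-z_1-2}(U^*\oplus U),
\]
where negative symmetric powers are zero. The element $X_1\in S^2U$ acts on the last space as the derivation induced by the associated map $U^*\to U$. This map is an isomorphism, because $X_1$ is general. So $U^*\oplus U$ is a sum of two standard representations of $\mathfrak{sl}_2$, with $X_1$ as raising operator, and $H^1(L(-t))$ is the weight space of weight $d+3-2t$ in the symmetric power.

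In a finite-dimensional representation of $\mathfrak{sl}_2$, the $s$-th power of the raising operator maps the weight space of weight $w-s$ onto that of weight $w+s$ whenever $w\ge0$. The map \eqref{lef} is the case $s=d_1$ and $w=d_3-d_2\ge0$. So it is onto, and \eqref{goal} follows.
\end{proof}

\begin{rem}
In Theorem \ref{main} each monomial has its own matrix, and the matrices are simply added. In Theorem \ref{border} the same $L$ has to serve every monomial, and this is the reason for the hypotheses. Whether $\brk(F)=\crk(F)$ for every sum of pairwise coprime monomials is left open.
\end{rem}

\end{document}
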